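\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfe}{\mathbf e}
\newcommand{\KNM}{\mathbf K^{\cN\subset\cM}}
\newcommand{\re}{\operatorname{Re}}

\title{Bimodule Grothendieck Inequalities without Free Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of the bimodule Grothendieck inequality of Wan and Wu.
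For an irreducible inclusion of finite factors, of any index, it bounds the $L^2\to L^2$ norm of a bimodule map by $\pi/2$ times its $L^\infty\to L^1$ norm, and by $9\pi^2/64$ times that norm when the map is a positive operator.
The original proof rests on Popa's free independence theorem, the free central limit theorem and two successive ultrapowers.
We replace all of these by averaging over the unitaries of the subfactor and Euler's method for an ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality \cite{Gro53} of 1953 compares the values of a bilinear form on scalars of modulus one with its values on unit vectors.
Its version for $C^*$-algebras was proved by Pisier \cite{Pis78} in 1978 under an approximation hypothesis, and by Haagerup \cite{Haa85} in 1985 in general.
The survey \cite{Pis12} gives an account of the subject.

For a linear map with enough symmetry, the inequality becomes a comparison of two norms.
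In 2020, Bannink, Bri\"et, Labib, and Maassen \cite{BBLM} deduced from Haagerup's theorem that
\[
\|\Phi\|_{2\to2}\le 2\|\Phi\|_{\infty\to1}
\]
for irreducibly covariant maps on matrix algebras.
Recently, Wan and Wu \cite[Theorem~3.1]{WW} found that bimodule maps of an irreducible inclusion of finite factors satisfy
\[
\|\Phi\|_{2\to2}\le \frac\pi2\|\Phi\|_{\infty\to1},
\]
with $9\pi^2/64$ in place of $\pi/2$ for positive operators.
Their sequel \cite{WW2} obtains the same constants for certain inclusions of type III.

The proof in \cite{WW}, the only one we know, has two parts.
The first produces approximate singular vectors of $\Phi$ whose moduli have the quarter-circle law.
The second is a short calculation with unitaries built from these vectors.
The difficulty lies in the first part.
There one extends $\Phi$ to an ultrapower, obtains free copies of a singular pair from Popa's free independence theorem \cite{Pop95,Pop14}, proves a central limit theorem with free cumulants, and realizes the limit in a second ultrapower.

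In this paper, we show that the first part needs no freeness.
We fix a pair $(x,y)$ that nearly attains the norm of $\Phi$, and walk from $(0,0)$ in steps $\sqrt h\,(uxv,uyv)$, where $u,v$ are unitaries of the subfactor.
On average over $u$ and $v$, a step moves the even moments of each component by one Euler step for the system
\[
m_k'=k\sum_{p+q=k-1}m_pm_q,\qquad m_0=1.
\]
The solution starting from zero arrives at time one at the Catalan numbers, which are the even moments of the quarter-circle law.
Choosing each step at least as well as the average keeps the walk close to this solution.
The whole construction takes place in the given factor, and irreducibility enters only through the vector of least norm in a convex set.
For the second part we keep the test unitaries of Wan and Wu.
Earlier ideas related to the walk are credited in Remark~\ref{rem:credit}.

The sections are arranged as follows.
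In Section 2, we fix notation and prove two standard lemmas.
In Section 3, we construct the singular vectors and prove both inequalities.
In Section 4, which is not needed for the inequalities, we check on an example of Wan and Wu that $9\pi^2/64$ cannot be lowered.

\section{Preliminaries}

\subsection{Subfactors}

Throughout, $\cN\subset\cM$ is a unital inclusion of finite factors which is irreducible, that is, $\cN'\cap\cM=\bC1$.
Neither finite index nor separability is assumed.
We write $\tau$ for the normalized trace, $\|x\|_p=\tau(|x|^p)^{1/p}$, and $\langle y,x\rangle=\tau(y^*x)$.

All random variables below live on finite probability spaces, so an expectation $\bE$ is a finite convex combination.
An inequality written without $\bE$ is asserted for every outcome.
The next lemma is the usual $L^2$ form of Dixmier averaging.

\begin{lemma}\label{lem:average}
Suppose that $F\subset\cM$ is finite and $\varepsilon>0$.
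Then there is a random unitary $u\in\U(\cN)$ such that $\|\bE(uau^*)-\tau(a)1\|_2\le\varepsilon$ for all $a\in F$.
\end{lemma}

\begin{proof}
Let $K$ be the closed convex hull in $L^2(\cM)^F$ of the tuples $(uau^*)_{a\in F}$, $u\in\U(\cN)$.
It lies in $\cM^F$, since operator norm balls are closed in $L^2(\cM)$.
Its vector of least norm is unique, hence fixed under conjugation by $\U(\cN)$, and so has scalar entries.
The trace of each entry is constant on $K$, so this vector is $(\tau(a)1)_{a\in F}$.
\end{proof}

\subsection{Norms of bimodule maps}

A bimodule map is a bounded operator $\Phi$ on $L^2(\cM)$ with $\Phi(axb)=a\Phi(x)b$ for $a,b\in\cN$.
Its operator norm is $\|\Phi\|_{2\to2}$, and $\Phi\ge0$ means that it is a positive operator on this Hilbert space.
Put
\[
\|\Phi\|_{\infty\to1}=\sup_{\|x\|_\infty,\|y\|_\infty\le1}|\langle y,\Phi(x)\rangle|,
\qquad
\KNM=\sup_{\Phi\ne0}\frac{\|\Phi\|_{2\to2}}{\|\Phi\|_{\infty\to1}}.
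\]
By duality, the first quantity is the norm of $\Phi$ from $\cM$ to $L^1(\cM)$.

\subsection{The quarter-circle law}

Let $d\nu(s)=\pi^{-1}\sqrt{4-s^2}\,ds$ on $[0,2]$.
The moments $c_k=\int s^{2k}\,d\nu$ are the Catalan numbers \cite[Lecture~2]{NS}, so
\begin{equation}\label{eq:catalan}
c_0=1,\qquad c_k=\sum_{p+q=k-1}c_pc_q\quad(k\ge1),
\end{equation}
where $p,q\ge0$ in all such sums.
Direct integration gives
\begin{equation}\label{eq:integrals}
\int s\,d\nu(s)=\frac8{3\pi},\qquad
\int\frac s2\sqrt{1-\frac{s^2}4}\,d\nu(s)=\frac1\pi.
\end{equation}
We use the method of moments in the following form.

\begin{lemma}\label{lem:moments}
Suppose that $X_n\in\cM$ and $\tau(|X_n|^{2k})\to c_k$ for every $k$.
Then $\tau(f(|X_n|))\to\int f\,d\nu$ for every continuous function $f$ on $[0,\infty)$ of polynomial growth.
\end{lemma}

\begin{proof}
Choose a polynomial $P$ with $|f(s)-P(s^2)|\le\varepsilon$ on $[0,4]$.
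For all large $k$ we have $|f(s)-P(s^2)|\le\varepsilon+(s/3)^{2k}$ on $[0,\infty)$.
Hence $\limsup_n|\tau(f(|X_n|))-\int f\,d\nu|\le2\varepsilon+2(2/3)^{2k}$, which is arbitrarily small.
\end{proof}

\section{Grothendieck Inequalities}

This section is devoted to the following theorem, which is \cite[Theorem~3.1]{WW}.

\begin{theorem}[Wan--Wu]\label{thm:main}
Every irreducible inclusion $\cN\subset\cM$ of finite factors satisfies
\[
1\le\KNM\le\frac\pi2 .
\]
Moreover, every bimodule map $\Phi\ge0$ satisfies
\[
\|\Phi\|_{2\to2}\le\frac{9\pi^2}{64}\|\Phi\|_{\infty\to1}.
\]
\end{theorem}

The identity map gives $\KNM\ge1$.
If $\cN$ is a matrix algebra, then $\cM=\cN\otimes(\cN'\cap\cM)=\cN$, so all bimodule maps are scalar and the two norms agree.
From now on, $\cN$ is of type $\mathrm{II}_1$ and $\Phi$ is a bimodule map with $\|\Phi\|_{2\to2}=1$.

\subsection{Random increments}

\begin{lemma}\label{lem:increment}
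Suppose that $F\subset\cM$ and $F'\subset L^2(\cM)$ are finite and $\varepsilon>0$.
Then there are random unitaries $u,v\in\U(\cN)$ such that, for all $x,a,b\in F$ and $z\in F'$, the element $\xi=uxv$ satisfies
\begin{equation}\label{eq:increment}
|\langle z,\xi\rangle|\le\varepsilon,\qquad
\bE\,\tau(a\xi b\xi)=0,\qquad
\bigl|\bE\,\tau(a\xi b\xi^*)-\tau(a)\tau(b)\|x\|_2^2\bigr|\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,u_2,\zeta$ be independent, where $u_1,u_2$ are given by Lemma~\ref{lem:average} with tolerance $\varepsilon'$, and $\zeta$ is uniform on $\{1,i\}$.
Put $u=\zeta u_1^*$ and $v=wu_2$, with a nonrandom $w\in\U(\cN)$ to be chosen last.
The middle relation holds because $\bE\,\zeta^2=0$.
By independence,
\[
\bE\,\tau(a\xi b\xi^*)=\tau\bigl(\bE(u_1au_1^*)\,xw\,\bE(u_2bu_2^*)\,w^*x^*\bigr).
\]
Whatever $w$ is, this lies within $\varepsilon'\|x\|_\infty^2(\|a\|_2+\|b\|_2)$ of $\tau(a)\tau(b)\|x\|_2^2$.
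A small $\varepsilon'$ gives the last relation.

Finally, $|\langle z,\xi\rangle|=|\langle x^*u_1zu_2^*,w\rangle|$, and only finitely many vectors $x^*u_1zu_2^*$ occur.
The $\mathrm{II}_1$ factor $\cN$ contains an infinite orthonormal sequence of unitaries, such as the powers of a Haar unitary.
By Bessel's inequality, any $w$ far enough along this sequence gives the first relation.
\end{proof}

\subsection{Construction of the singular vectors}

Fix an integer $d\ge1$ and $x,y\in\cM$ with $\|x\|_2=\|y\|_2=1$, and put $\rho=\re\langle y,\Phi(x)\rangle$.
Write $m_k(X)=\tau((X^*X)^k)=\tau((XX^*)^k)$.
To $X,Y\in\cM$ we attach the vector
\[
\bfm(X,Y)=\Bigl((m_k(X))_{k=1}^d,\ (m_k(Y))_{k=1}^d,\ \re\langle Y,\Phi(X)\rangle\Bigr)
\]
in the Euclidean space $\bR^{2d+1}$.
On this space define the polynomial vector field
\[
W(\alpha,\beta,r)=\biggl(\Bigl(k\sum_{p+q=k-1}\alpha_p\alpha_q\Bigr)_{k=1}^d,\
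\Bigl(k\sum_{p+q=k-1}\beta_p\beta_q\Bigr)_{k=1}^d,\ \rho\biggr),
\qquad \alpha_0=\beta_0=1.
\]

\begin{lemma}\label{lem:step}
Suppose that $|\bfm(X,Y)|\le R$ and $0<h\le1$.
Then there are random $X',Y'\in\cM$ such that $\Delta=\bfm(X',Y')-\bfm(X,Y)$ satisfies
\[
|\Delta|=O(h),\qquad \bE\,\Delta=h\,W(\bfm(X,Y))+O(h^{3/2}),
\]
with implied constants depending only on $d,x,y,R$.
\end{lemma}

\begin{proof}
Let $F$ consist of $1,x,y$ and the words of length at most $2d$ in $X,X^*,Y,Y^*$.
Apply Lemma~\ref{lem:increment} with $F'=F\cup\{\Phi(X),\Phi^*(Y)\}$ and $\varepsilon=h$, and put
\[
\xi=uxv,\qquad \eta=uyv,\qquad X'=X+\sqrt h\,\xi,\qquad Y'=Y+\sqrt h\,\eta .
\]
Bimodularity gives $\langle\eta,\Phi(\xi)\rangle=\langle y,\Phi(x)\rangle$.
So by \eqref{eq:increment} the last coordinate of $\Delta$ is
\[
h\rho+\sqrt h\,\re\bigl(\langle\eta,\Phi(X)\rangle+\langle\Phi^*(Y),\xi\rangle\bigr)=h\rho+O(h^{3/2}).
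\]

For $1\le k\le d$, expand
\[
m_k(X')-m_k(X)=\sum_{j=1}^{2k}h^{j/2}\,T_j .
\]
Here $T_j$ is the sum of the traces of the words obtained from $(X^*X)^k$ by changing $j$ of its letters, $X$ into $\xi$ and $X^*$ into $\xi^*$.
By H\"older's inequality each of these traces has modulus at most $\|x\|_\infty^j\|X\|_{2d}^{2k-j}$.
As $\|X\|_{2d}^{2d}=m_d(X)\le R$, all the $T_j$ are $O(1)$.
Moreover, by \eqref{eq:increment},
\[
T_1=2k\re\langle X(X^*X)^{k-1},\xi\rangle=O(h).
\]
In $T_2$, a word containing $\xi$ twice or $\xi^*$ twice contributes $\tau(a\xi b\xi)$ or its conjugate, with $a,b\in F$, and this has mean zero.
The other words contain one $\xi$ and one $\xi^*$.
There are $k$ places for $\xi$, and after a cyclic rotation each place contributes
\[
\sum_{p+q=k-1}\tau\bigl((XX^*)^p\,\xi\,(X^*X)^q\,\xi^*\bigr).
\]
Thus \eqref{eq:increment} gives $\bE\,T_2=k\sum_{p+q=k-1}m_p(X)m_q(X)+O(h)$.
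Since $m_k(X')-m_k(X)=hT_2+O(h^{3/2})$, both assertions hold for this coordinate.
The same argument applies to $m_k(Y')-m_k(Y)$.
\end{proof}

\begin{proposition}\label{prop:pair}
There are sequences $X_n,Y_n\in\cM$ such that, for every $k$,
\[
\tau(|X_n|^{2k})\to c_k,\qquad \tau(|Y_n|^{2k})\to c_k,\qquad \re\langle Y_n,\Phi(X_n)\rangle\to1 .
\]
\end{proposition}

\begin{proof}
Keep $d,x,y$ fixed for the moment.
By \eqref{eq:catalan}, the curve
\[
\gamma(t)=\bigl((c_kt^k)_{k=1}^d,\ (c_kt^k)_{k=1}^d,\ \rho t\bigr),\qquad 0\le t\le1,
\]
solves $\gamma'=W(\gamma)$, and $\gamma(0)=\bfm(0,0)$.
We claim that $\gamma(1)$ lies in the closure of the range of $\bfm$.

Let $h$ be the reciprocal of a large integer.
Suppose that $0\le t\le1-h$ and that the error $\bfe=\bfm(X,Y)-\gamma(t)$ satisfies $|\bfe|\le1$.
Apply Lemma~\ref{lem:step} with $R=1+|\gamma(1)|$, and put $\bfe'=\bfm(X',Y')-\gamma(t+h)$.
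Then $\bfe'-\bfe=\Delta-hW(\gamma(t))+O(h^2)$.
Since $W$ is Lipschitz on the ball of radius $R$,
\[
|\bfe'-\bfe|=O(h),\qquad |\bE(\bfe'-\bfe)|=O\bigl(h|\bfe|+h^{3/2}\bigr).
\]
Consequently there is a constant $C$, independent of $h,t,X,Y$, with
\[
\bE|\bfe'|^2=|\bfe|^2+2\,\bfe\cdot\bE(\bfe'-\bfe)+\bE|\bfe'-\bfe|^2\le(1+Ch)|\bfe|^2+Ch^{3/2}.
\]
Some outcome $(X',Y')$ therefore satisfies
\[
|\bfe'|^2+\sqrt h\le(1+Ch)\bigl(|\bfe|^2+\sqrt h\bigr).
\]
Start from $X=Y=0$ at $t=0$ and repeat this choice.
After $j\le1/h$ steps the squared error is at most $(1+Ch)^j\sqrt h\le\exp(C)\sqrt h$.
For small $h$ this is below one, so the process continues until $t=1$.
Letting $h\to0$ proves the claim.

Given $n$, take $d=n$ and choose $x,y$ with $1-1/n<\rho\le1$, as we may since $\cM$ is dense in $L^2(\cM)$.
Then choose $X_n,Y_n$ with $|\bfm(X_n,Y_n)-\gamma(1)|<1/n$.
\end{proof}

\subsection{Unitary tests}

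The test unitaries below are those of \cite{WW}, written in terms of angles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X=X_n$ and $Y=Y_n$ from Proposition~\ref{prop:pair}.
We suppress the index, and all limits are as $n\to\infty$.
Since $\Phi$ is a contraction and $c_1=1$,
\begin{equation}\label{eq:singular}
\max\bigl\{\|\Phi(X)-Y\|_2^2,\ \|\Phi^*(Y)-X\|_2^2\bigr\}
\le\|X\|_2^2+\|Y\|_2^2-2\re\langle Y,\Phi(X)\rangle\to0 .
\end{equation}
As $\cM$ is finite, we can write $X=U|X|$ and $Y=V|Y|$ with $U,V\in\U(\cM)$.
Put $A=\theta(|X|)$ and $B=\theta(|Y|)$, where $\theta(s)=\arccos(\min\{s/2,1\})$.
Lemma~\ref{lem:moments} and \eqref{eq:integrals} give
\[
\|X-2U\cos A\|_2^2=\tau\bigl((|X|-2)_+^2\bigr)\to0,\qquad
\tau(\cos A\sin A)\to\frac1\pi,\qquad
\tau(|X|)\to\frac8{3\pi},
\]
and the same holds for $Y,V,B$.
By \eqref{eq:singular}, we have in $L^2(\cM)$
\[
\Phi(U\cos A)=V\cos B+o(1),\qquad \Phi^*(V\cos B)=U\cos A+o(1).
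\]
The elements $Ue^{\pm iA}$ and $Ve^{\pm iB}$ are unitary, so
\begin{align*}
\|\Phi\|_{\infty\to1}
&\ge\frac12\bigl|\langle Ve^{-iB},\Phi(Ue^{iA})\rangle-\langle Ve^{iB},\Phi(Ue^{-iA})\rangle\bigr|\\
&=\bigl|\langle\Phi^*(V\cos B),U\sin A\rangle+\langle V\sin B,\Phi(U\cos A)\rangle\bigr|\\
&=\tau(\cos A\sin A)+\tau(\sin B\cos B)+o(1)\longrightarrow\frac2\pi .
\end{align*}
This proves $\KNM\le\pi/2$.

If $\Phi\ge0$, then $\Phi\ge\Phi^2$.
By \eqref{eq:singular}, $\langle Y,\Phi(U)\rangle=\langle X,U\rangle+o(1)=\tau(|X|)+o(1)$.
Hence
\[
\|\Phi\|_{\infty\to1}\ge\langle U,\Phi(U)\rangle\ge\|\Phi(U)\|_2^2
\ge\frac{|\langle Y,\Phi(U)\rangle|^2}{\|Y\|_2^2}\longrightarrow\frac{64}{9\pi^2}.\qedhere
\]
\end{proof}

\begin{remark}
The argument does not reprove Popa's theorem.
That theorem supplies a single unitary for which alternating words of every length have prescribed traces.
In Lemma~\ref{lem:step}, words containing the increment three or more times are merely bounded, and words containing it twice are computed only on average.
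No freeness among the increments is obtained or used.
\end{remark}

\begin{remark}\label{rem:credit}
The construction draws on several known ideas.
Kargin \cite{Kar} used Lindeberg's method to prove a semicircular limit theorem from conditions on words with at most two occurrences of a given variable.
The relations \eqref{eq:increment} are an averaged analogue of his conditions.
The equations for the moments are those of free Brownian motion, familiar from dynamical proofs of Wigner's law such as \cite{RS}.
Controlling a squared Euclidean distance one step at a time is the device of Blackwell's approachability theorem \cite{Bla}.
Closest in method is the work of Wang, Lau, and Zhou \cite{WLZ}.
They build matrices with nearly free spectra by small steps, each chosen from a distribution with prescribed second moments so as to control a potential computed in a free model.
\end{remark}

\section{Sharp Constant for Positive Bimodule Operators}

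For completeness we verify that the second constant in Theorem~\ref{thm:main} is optimal.
The example and the resolvent comparison are due to Wan and Wu \cite[Theorem~3.13 and Lemma~3.24]{WW}.
The only change is that one application of the arithmetic--geometric mean inequality replaces their convexity argument.

The example is a free product, so here we do use two standard facts of free probability \cite{Spe,HRS}.
First, let $S$ be a centered semicircular element free from $\cN$, and let $\cA=M_2(\cN)$.
Then every self-adjoint element of $\operatorname{span}\cA(1_2\otimes S)\cA$ is a centered $\cA$-valued semicircular element.
Second, let $H$ be a centered semicircular element over any von Neumann subalgebra $\cA$, with conditional expectation $\bE_{\cA}$.
Then its odd $\cA$-valued moments vanish, and $G=\bE_{\cA}((z-H)^{-1})$ satisfies $zG=1+\bE_{\cA}(HGH)G$ for $\operatorname{Im}z>0$.
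At $z=it$ this reads
\begin{equation}\label{eq:dyson}
\bE_{\cA}(HgH)\,g=1-tg,\qquad g=\bE_{\cA}\bigl(t(t^2+H^2)^{-1}\bigr),\quad t>0.
\end{equation}

\begin{proposition}[Wan--Wu]
Suppose that $\cN$ is a $\mathrm{II}_1$ factor and $\cM=\cN*W^*(S)$, with $S$ a standard semicircular element.
Then $\cN\subset\cM$ is irreducible, and the orthogonal projection $P$ onto the closed span of $\cN S\cN$ is a bimodule map with $\|P\|_{2\to2}=1$ and $\|P\|_{\infty\to1}=64/(9\pi^2)$.
\end{proposition}

\begin{proof}
By the decomposition into reduced words, $L^2(\cM)\ominus L^2(\cN)$ is a multiple of the coarse $\cN$-bimodule, which has no nonzero central vector.
Hence $\cN'\cap\cM=\bC1$.
The range of $P$ is a nonzero sub-bimodule, so $P$ is a bimodule map of norm one.

Let $x\in\operatorname{span}\cN S\cN$ have $\|x\|_2=1$, and put $H=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.
For the normalized trace on $M_2(\cM)$ we have $\|H\|_2=1$ and $\|H\|_1=\|x\|_1$.
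Take $g$ as in \eqref{eq:dyson} with $\cA=M_2(\cN)$, and put $\kappa=\kappa(t)=\tau(g)>0$.
Then
\[
\tau(HgHg)=1-t\kappa,\qquad \tau(HgHg^2)=\kappa-t\tau(g^2)\le\kappa(1-t\kappa).
\]
The left and right multiplications $L_g,R_g$ are commuting positive operators, so
\[
3\kappa L_gR_g\le\kappa^3+L_g^2R_g+L_gR_g^2 .
\]
Evaluating at the unit vector $H$ gives $3\kappa(1-t\kappa)\le\kappa^3+2\kappa(1-t\kappa)$, that is, $\kappa^2+t\kappa\ge1$.
The scalar case of \eqref{eq:dyson} shows that $\kappa_0(t)=\int t(t^2+s^2)^{-1}d\nu(s)$ satisfies $\kappa_0^2+t\kappa_0=1$.
Thus $\kappa\ge\kappa_0$.
From $|s|=\frac2\pi\int_0^\infty s^2(t^2+s^2)^{-1}dt$ we get
\[
\|x\|_1=\frac2\pi\int_0^\infty(1-t\kappa(t))\,dt\le\frac2\pi\int_0^\infty(1-t\kappa_0(t))\,dt=\int s\,d\nu(s)=\frac8{3\pi}.
\]
By density, $\|x\|_1\le\frac8{3\pi}\|x\|_2$ on the range of $P$.
For a contraction $a\in\cM$ it follows that
\[
\|P(a)\|_2^2=\langle a,P(a)\rangle\le\|P(a)\|_1\le\frac8{3\pi}\|P(a)\|_2 .
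\]
Hence $|\langle b,P(a)\rangle|=|\langle P(b),P(a)\rangle|\le64/(9\pi^2)$ for all contractions $a,b$.
Theorem~\ref{thm:main} gives the opposite bound on $\|P\|_{\infty\to1}$.
\end{proof}

\end{document}
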